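# $L^2$-Dolbeault cohomology of isolated singularities in all bidegrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the minimal and maximal $L^2$-Dolbeault cohomology of a compact Hermitian complex space with arbitrary isolated singularities, in every bidegree, in terms of a resolution. The answer involves the second step of the weight filtration on logarithmic forms. We also determine Ruppenthal's Dirichlet canonical sheaf, and show that his conjectured formula for it fails in every dimension $n\ge3$.

## 1. Results

Let $(X,\gamma)$ be a reduced Hermitian complex space of pure dimension $n\ge2$ with discrete singular set $\Sigma$, and let $X^*=X\setminus\Sigma$. A *resolution* $\pi:M\to X$ will mean a blow-up of an ideal with zero set $\Sigma$ such that $M$ is smooth, the ideal of $\Sigma$ pulls back to $\mathcal O(-Z)$ with $Z=\sum m_jE_j$, and $E=\sum E_j$ has simple normal crossings. Hironaka's theorem provides one.

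### Previous results

Pardon–Stern [PS1] and Ruppenthal [R1] proved $H^{n,q}_{\max}(X^*)\cong H^{n,q}(M)$ for compact $X$.

To treat $H^{n,q}_{\min}$ and its dual $H^{0,n-q}_{\max}$, Ruppenthal [R1] introduced the sheaf $\mathcal K_X^s$. It consists of the $L^2$ holomorphic $n$-forms that are locally limits, in the $\bar\partial$-graph norm, of forms vanishing near $\Sigma$. He showed that it computes $H^{n,q}_{\min}$ for compact $X$. The main theorem of [R2] assumes
$$\mathcal K_X^s=\pi_*K_M(E-Z).\tag{R}$$
It then states that $H^q(X,\mathcal K^s_X)\to H^q(M,K_M(E-Z))$ is injective for $q\geq 1$, with cokernel $\Gamma(X,R^q\pi_*K_M(E-Z))$. Condition (R) holds when $E$ has no triple points [R1], and is conjectured in general in [R2].

Øvrelid–Vassiliadou [OV] also describe $H^{0,q}_{\max}$. Their description through $\mathcal O(Z-E)$ for $q=n-1$ rests on (R). Recently Ruppenthal [R3] showed that at a canonical Gorenstein point $\mathcal K^s_X$ is $\omega_X$ or $\mathfrak m\omega_X$, and decided which occurs for surfaces.

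For general $(p,q)$, there are finiteness, vanishing and compactness results away from the middle degrees [FOV, OR]. For projective $X$, Pardon–Stern [PS2] obtained a Hodge decomposition from a mixed extension of $\bar\partial$, and resolution models for surfaces. To my knowledge, no general formula was known for $H^{p,q}_{\max}$ in the critical degrees $p+q=n-1,n$ when $n\ge3$.

### New results

Let $W_2\Omega^p_M(\log E)$ be the subsheaf generated by forms with at most two logarithmic factors. For $a\in\mathbb Z$ put
$$\mathcal W^p(a)=W_2\Omega_M^p(\log E)\otimes\mathcal O(aZ),$$
$$\mathcal S^p(a)=\Big[\Omega_M^p\to\bigoplus_i\Omega^p_{E_i}\to\bigoplus_{i<j}\Omega^p_{E_i\cap E_j}\Big]\otimes\mathcal O(aZ).$$
The complex $\mathcal S^p(a)$ lies in degrees $0,1,2$, and its maps are the alternating restrictions.

**Theorem A.** *Let $X$ be compact. For all $p,q$, with $a=n-p-q$,*
$$H^{p,q}_{\max}(X^*)\cong\operatorname{Im}\big(\mathbb H^q(M,\mathcal S^p(a))\to\mathbb H^q(M,\mathcal S^p(a+1))\big),$$
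$$H^{p,q}_{\min}(X^*)\cong\operatorname{Im}\big(H^q(M,\mathcal W^p(a-1))\to H^q(M,\mathcal W^p(a))\big).$$

The next two results do not need compactness. The second is the unconditional form of the main theorem of [R2].

**Theorem B.** *We have $\mathcal K_X^s=\pi_*\mathcal W^n(-1)$. For every $n\ge3$, condition (R) fails for every resolution of*
$$\{w_1\cdots w_n=w_0^{n+1}+\dots+w_n^{n+1}\}\subset\mathbb C^{n+1}.$$

**Corollary C.** *Let $\mathcal Q=\pi_*K_M(E-Z)/\pi_*\mathcal W^n(-1)$. The natural map $H^q(X,\mathcal K^s_X)\to H^q(M,K_M(E-Z))$ is bijective for $q\ge2$, and*
$$0\to H^0(X,\mathcal K_X^s)\to H^0(M,K_M(E-Z))\to H^0(X,\mathcal Q)\to H^1(X,\mathcal K_X^s)\to H^1(M,K_M(E-Z))\to0$$
*is exact. The same holds with compact supports.*

Sections 2–6 prove Theorem A. Section 7 proves the other two results independently.

The method is to follow the least norm of a cohomology class as the metric varies. It borrows the Donnelly–Fefferman estimate [DF], Saper's metrics [Sp], Ohsawa's degenerating families [Oh], the use of primitives of linear growth [CX], and flat twisting along a general divisor [EV].

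## 2. Metrics

We work near one point of $\Sigma$ at a time. By [A, Theorem 3.8] we may assume that the germ $(X,0)\subset\mathbb C^d$ is algebraic. Then $\pi$ is algebraic there too, since it blows up an $\mathfrak m$-primary ideal $(h_1,\dots,h_N)$. After a quasi-isometry, $\gamma=i\partial\bar\partial|w|^2$. Let $U=X\cap\{0<|w|<r_0\}$ with $r_0$ small.

Write $\{h\}=i\partial h\wedge\bar\partial h$ for a real function $h$, and set
$$t=-\log|w|^2,\qquad \nu=-i\partial\bar\partial t\ge0,\qquad\tau=\{t\},\qquad c=e^t\gamma=\nu+\tau .$$
Let $G=|w|^2+\log\sum|h_i|^2$. Then $\sigma=i\partial\bar\partial G$ extends across $E$ as a Kähler metric. Let $t_j\ge2$ be $-\log$ of the squared norm of the canonical section of $\mathcal O(E_j)$. For small $\varepsilon_0>0$ put $F=-G+\varepsilon_0\sum\log t_j$. The Poincaré and logarithmic metrics are
$$\omega_P=-i\partial\bar\partial F\asymp\sigma+\sum\{\log t_j\},\qquad\omega_{\log}=\sigma+\sum\{t_j\}.$$
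We have $F\asymp t\asymp\sum t_j$, $\nu\lesssim\sigma$, and $|dt|_{\omega_P}+|dF|_{\omega_P}\lesssim t$. Hence $S_r=i\partial\bar\partial F^{-r}$ satisfies
$$t^{-r-1}\omega_P\lesssim S_r\lesssim t^{-r}\omega_P,\qquad tS_9\asymp S_8.$$

Put $\hat c=c+S_8$ and $\hat\gamma=e^{-t}\hat c$. The metrics $\hat c,\omega_P,\omega_{\log}$ are comparable up to powers of $t$. When needed, we extend metrics and $t$ smoothly to $X^*$.

We use two facts about the *density* $|u|^2dV$ of a $k$-form.

* Multiplying the metric by $h$ multiplies the density by $h^{n-k}$.
* If $\omega\le\omega'\le K\omega$ and $\omega'-\omega$ has rank at most $r$, the two densities differ by a factor at most $K^r$.

To make a metric complete at the outer boundary of $U$, we add
$$\omega_\infty=-i\partial\bar\partial\log(r_0^2-|w|^2),$$
which is $O(\gamma)$ near $0$. When we correct a form $u$ by $\bar\partial b$ on $U$, we first cut $u$ off near the outer boundary, and afterwards do the same to $b$.

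## 3. Changing the metric

Fix a Hermitian metric $\omega$ and a weight $e^{-\psi}$. Let $\vartheta$ be the formal adjoint of $\bar\partial$, and put
$$Q(v)=\|\bar\partial v\|^2+\|\vartheta v\|^2,\qquad\Theta(\alpha;v)=\langle[\alpha,\Lambda]v,v\rangle .$$
On $k$-forms, $\Theta(\omega;v)=(k-n)\|v\|^2$. If $0\le\alpha\le\omega$ has rank at most one, then $|\Theta(\alpha;v)|\le\|v\|^2$.

Apply the Bochner–Kodaira–Nakano inequality with torsion [D, VII.1] to $e^{\phi/2}v$ with weight $e^{-\psi-\phi}$. This gives, for any smooth real $\phi$,
$$\Theta(i\partial\bar\partial(\psi+\phi);v)\le C_n\big(Q(v)+\||d\phi|\,v\|^2+\||d\omega|\,v\|^2\big).\tag{1}$$
If $\omega$ is complete, cutoffs and smoothing extend (1) to every $v\in L^2$ for which all the integrals converge absolutely.

Now let $\omega_s=\omega_0+s\alpha$ with $\alpha\ge0$, and let $\|\cdot\|_s$ be the weighted norm. Let $\|\cdot\|_*$ be a fixed weighted $L^2$ norm on $(p,q-1)$-forms. For a $(p,q)$-form $u$ with $\|u\|_1<\infty$, define
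$$\mathcal E(s)=\min_b\big(\|u+\bar\partial b\|_s^2+\|b\|_*^2\big),\qquad0<s\le1.$$
The minimum exists because the graph of the distributional $\bar\partial$ is closed. Let $u_s=u+\bar\partial b_s$ be the minimizer.

**Lemma 3.1.** *The function $\mathcal E$ is locally Lipschitz, and $\mathcal E'(s)=-\Theta_s(\alpha;u_s)$ almost everywhere. For test forms $\xi$,*
$$|\langle u_s,\bar\partial\xi\rangle_s|\le\mathcal E(s)^{1/2}\|\xi\|_*.\tag{2}$$
*If $\mathcal E\le C$, there is $b$ with $\|u+\bar\partial b\|_0^2+\|b\|_*^2\le C$.*

*Proof.* For $s'<s$ the densities differ by a factor at most $(s/s')^n$, so $\mathcal E$ is locally Lipschitz. Diagonalizing $\alpha$ gives $\frac d{ds}\|v\|_s^2=-\Theta_s(\alpha;v)$ for fixed $v$. Also $\mathcal E(s')\le\|u_s\|_{s'}^2+\|b_s\|_*^2$, with equality at $s'=s$. This gives $\mathcal E'$. Inequality (2) follows from the Euler–Lagrange equation. For the last claim, take a weak limit in $L^2_{\rm loc}$ as $s\to0$. ∎

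**Proposition 3.2.** *Let $\omega_0$ be complete and let $\alpha=i\partial\bar\partial\phi\ge0$. Suppose that smooth functions $1\le\lambda\le\Gamma$ satisfy*
$$|d\lambda|_0\lesssim1,\qquad|d\phi|_1\lesssim\lambda,\qquad\omega_1\lesssim\Gamma^{2/n}\omega_0,$$
$$|d\omega_0|_0^2+|d\log\Gamma|_0^2+|\partial\bar\partial\psi|_0\lesssim\lambda^{-2}.$$
*If $j\in\{0,1\}$ and $\|u\|_j+\|\Gamma^2\bar\partial u\|_j<\infty$, then there is $b$ with $\|\Gamma^{-3}b\|_j+\|u+\bar\partial b\|_{1-j}<\infty$.*

*Proof.* The densities of any two $\omega_s$ differ by a factor $O(\Gamma^2)$. For $R\ge1$ let $\mu=(1+\Gamma/R)^{-1}$. Then
$$(2\Gamma)^{-1}\le\mu\le\min(1,R/\Gamma),\qquad|d\log\mu|_0\lesssim1/\lambda.$$
Define $\mathcal E$ with the norms $\|\mu\,\cdot\|_s$ and $\|b\|_*=\|\Gamma^{-3}b\|_j$. By dominated convergence, $\limsup_{s\to j}\mathcal E(s)\le\|u\|_j^2$. The constants below are independent of $R$ and $s$.

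Put $v=\mu u_s$. We have $\bar\partial u_s=\bar\partial u$ and $\|\xi\|_*\lesssim\|\lambda^{-1}\mu\xi\|_s$. Together with (2), this gives
$$\|v\|_s^2+\|\lambda\bar\partial v\|_s^2+\|\lambda\vartheta v\|_s^2\lesssim\mathcal E+1,$$
where $\vartheta$ refers to $\omega_s$ and $e^{-\psi}$.

Choose a dyadic partition $\sum\chi_l(\lambda)^2=1$, with $\lambda\asymp2^l$ on the support of $\chi_l$. Apply (1) to $\chi_lv$ with the potentials $\pm\sqrt s\,4^{-l}\phi$. Since $\omega_s\ge s\omega_1$, their gradients are $O(2^{-l})$ on that support. Thus
$$\sqrt s\,|\Theta_s(\alpha;\chi_lv)|\lesssim4^lQ(\chi_lv)+\|\chi_lv\|_s^2.$$
Summing over $l$ gives $|\mathcal E'|\lesssim s^{-1/2}(\mathcal E+1)$. As $s^{-1/2}$ is integrable, $\mathcal E$ is bounded on $(0,1]$, uniformly in $R$. Take weak limits as $s\to1-j$ and then as $R\to\infty$. ∎

**Corollary 3.3.** *For compact $X$, the metrics $\gamma$ and $\hat\gamma$ have isomorphic groups $H^{p,q}_{\max}$.*

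*Proof.* For $\theta\ge0$ put $\phi_\theta=e^{-\theta F}F^{-8}$ and $\gamma_\theta=e^{-t}(c+i\partial\bar\partial\phi_\theta)$. Then
$$e^{-\theta F}t^{-9}\omega_P\lesssim i\partial\bar\partial\phi_\theta\lesssim e^{-\theta F}\omega_P.$$
Moreover $\{\phi_\theta\}\lesssim i\partial\bar\partial\phi_\theta$, since $\phi_\theta$ is a bounded, decreasing, log-convex function of $F$. We have $\gamma_0=\hat\gamma$. For large $\theta$ we have $\gamma_\theta\asymp\gamma$, because $\gamma\gtrsim e^{-Ct}\sigma$ by the Łojasiewicz inequality. So it suffices to compare $\gamma_\theta$ and $\gamma_{\theta'}$ when $\theta-\theta'>0$ is below a fixed small constant.

On $k$-forms, apply Proposition 3.2 with
$$\omega_0=c+i\partial\bar\partial\phi_\theta+\omega_\infty,\quad\phi=\phi_{\theta'},\quad\psi=(n-k)t,\quad\lambda=1,\quad\Gamma=e^{t/8}.$$
The torsion $d\omega_0=dt\wedge c$ is bounded. The weights defining $L^2(\gamma_\theta)$ in degrees $k\pm1$ are $e^{\pm t}e^{-\psi}$, and $\Gamma^4=e^{t/2}$. We obtain:

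$(*)$ *If $u$ lies in one of $L^2(\gamma_\theta)$, $L^2(\gamma_{\theta'})$ and $\bar\partial u$ lies in either, then $u+\bar\partial b$ lies in the other space for some $b$ lying in both.*

For closed $u$, send $[u]$ to $[u+\bar\partial b]$. This does not depend on $b$. If $u=\bar\partial v$ with $v$ in the first space, then $(*)$ applied to $v+b$ shows that $u+\bar\partial b$ is exact in the second. So the map is well defined, and the symmetric construction is its inverse. ∎

## 4. Reduction to boundary values

Until Section 7, $X$ is compact. Put
$$\mathcal L_+^p(a)=\Omega^p_M(\log E)(aZ),\qquad\mathcal L^p_-(a)=\mathcal L^p_+(a)(-E),$$
$$V^{p,q}(a)=H^q(\mathcal L^p_+(a)/\mathcal L^p_-(a)).$$
Fix $0<\epsilon<1/(2\max m_j)$. Let $C_\pm(a)$ be the complex of $(p,\bullet)$-forms $u$ on $X^*$ with $u,\bar\partial u\in L^2(\omega_{\log},e^{-(a\pm\epsilon)t})$.

These complexes come from fine resolutions of $\mathcal L^p_\pm(a)$. Indeed, take a punctured disc with measure $|z|^{2\theta-2}dA$, where $\theta\notin\mathbb Z$. Fourier series and Hardy's inequality give a bounded right inverse of $\bar z\partial_{\bar z}$, and $z^l\in L^2$ exactly when $l>-\theta$. Apply this one variable at a time, with $\theta=(a\pm\epsilon)m_j$.

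So a class in $V^{p,q}(a)$ is represented by a form $u\in C_+(a)$ with $\bar\partial u\in C_-(a)$. Serre duality and the five lemma give a perfect pairing
$$V^{p,q}(a)\times V^{n-p,n-1-q}(-a)\to\mathbb C,\qquad B(u,v)=\int\bar\partial u\wedge v+(-1)^{p+q}u\wedge\bar\partial v.$$

The natural maps $\mathcal L^p_-(a)\to\mathcal S^p(a)\to\mathcal L^p_+(a)$ are Grothendieck dual to
$$\mathcal L_+^{n-p}(-a)\supset\mathcal W^{n-p}(-a)\supset\mathcal L_-^{n-p}(-a).\tag{3}$$
To check this, let $E=\{z_1\cdots z_r=0\}$ locally. The coefficient of $dz_I$ in $\mathcal S^p(0)$ is the part in degrees at most $2$ of $\bigotimes_{j\le r,\,j\notin I}[\mathcal O\to\mathcal O/z_j]$. Each factor, filtered by degree, is dual to the filtered module $\mathcal O\subset z_j^{-1}\mathcal O$. So the dual consists of sums of terms with at most two poles.

For $a=n-p-q$, define two subspaces of $V^{p,q}(a)$.

* $A^{p,q}$ consists of the classes with a representative in $L^2(\hat\gamma)=L^2(\hat c,e^{-at})$.
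* $T^{p,q}$ is the image of $\mathbb H^q\big(\operatorname{Cone}(\mathcal L^p_-(a)\to\mathcal S^p(a))\big)$.

Equivalently, $T^{p,q}$ is the kernel of the map to $\mathbb H^q(\operatorname{Cone}(\mathcal S^p(a)\to\mathcal L^p_+(a)))$. Hence (3) gives
$$(T^{p,q})^\perp=\text{image of }H^{n-1-q}\big(\mathcal W^{n-p}(-a)/\mathcal L_-^{n-p}(-a)\big).\tag{4}$$

**Lemma 4.1.** *If $A^{p,q}=T^{p,q}$ for all $p,q$, then Theorem A holds.*

*Proof.* By Corollary 3.3 we may compute $H_{\max}$ with $\hat\gamma$. Consider the natural maps
$$\operatorname{res}:H^q(\mathcal L^p_+(a))\to V^{p,q}(a),\qquad\delta:V^{p,q-1}(a+1)\to H^q(\mathcal L^p_-(a+1)).$$
The $(p,q)$-forms in $C_-(a)$ lie in $L^2(\hat\gamma)$. So the classes of closed $L^2(\hat\gamma)$ forms are exactly $\operatorname{res}^{-1}A^{p,q}$. For the same reason in degree $q-1$, such a form has an $L^2(\hat\gamma)$ primitive exactly when its class in $H^q(\mathcal L^p_-(a+1))$ lies in $\delta A^{p,q-1}$. Thus
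$$H^{p,q}_{\max}\cong\operatorname{Im}\big(\operatorname{res}^{-1}A^{p,q}\to H^q(\mathcal L^p_-(a+1))/\delta A^{p,q-1}\big).$$

By the long exact sequences of the cones, $\operatorname{res}^{-1}T^{p,q}$ is the image of $\mathbb H^q(\mathcal S^p(a))$, and $\delta T^{p,q-1}$ is the kernel of the map to $\mathbb H^q(\mathcal S^p(a+1))$. The natural map factors as
$$\mathcal S^p(a)\to\mathcal L^p_+(a)\to\mathcal L^p_-(a+1)\to\mathcal S^p(a+1).$$
This proves the first formula. In particular the cohomology is finite-dimensional, so $\bar\partial_{\max}$ has closed range. The second formula now follows from (3) and the duality $H^{p,q}_{\min}\cong(H^{n-p,n-q}_{\max})^*$ [PS1, Proposition 1.3]. ∎

## 5. Input from Hodge theory

For a general quadratic form $f$ on $\mathbb C^d$, write $\operatorname{div}\pi^*f=2Z+D$. By Bertini's theorem, $E+D$ has simple normal crossings near $E$. A subscript $D$ denotes the subsheaf of twisted forms whose pull-back to $D$ vanishes.

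**Lemma 5.1.** *Let $k=p+q$.*

1. *$V^{p,q}(n-k)=0$ unless $k\in\{n-1,n\}$.*
2. *If $k=n-1$, every class in $V^{p,q}(0)$ is represented by a form smooth on $M$. If $k=n$, then $T^{p,q}=0$.*
3. *If $k=n$ and $f$ is general, then $H^q(\mathcal W^p(-1)/\mathcal L^p_-(-1))$ and $H^q(\mathcal W^p(-1)_D/\mathcal L^p_-(-1)_D)$ have the same image in $V^{p,q}(-1)$.*

*Proof.* The map $H^q(\Omega^p_M/\mathcal L^p_-(0))\to V^{p,q}(0)$ is $\operatorname{gr}_F^p$ of the map from $H^k(E)$ to $H^k$ of the link. That map is onto for $k<n$ and zero for $k\ge n$ [St, §1]. This proves (2).

For the rest, we use the following facts about algebraic mixed Hodge modules [Sa, 2.33, 3.11, 4.5]. For the weight filtration in (c), see also [KS, §9] and [Ol].

* (a) For a module $\mathcal N$ with projective support and an ample bundle $H$, we have $\mathbb H^i(\operatorname{gr}^F_{-p}\mathrm{DR}\,\mathcal N\otimes H)=0$ for $i>0$.
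* (b) Every morphism from a complex of weights $\le m$ to a complex of weights $>m$ is zero. Proper direct image preserves both kinds of weight bound and commutes with $\operatorname{gr}^F\mathrm{DR}$.
* (c) Let $j:M\setminus E\hookrightarrow M$, $\mathcal M_!=j_!\mathbb Q^H[n]$ and $\mathcal M_*=j_*\mathbb Q^H[n]$. Then $\operatorname{gr}^F_{-p}\mathrm{DR}$ takes $\mathcal M_!\to W_{n+2}\mathcal M_*\to\mathcal M_*$ to $\mathcal L^p_-(0)\to\mathcal W^p(0)\to\mathcal L^p_+(0)$, shifted by $[n-p]$. Extension by zero from the complement of the transversal divisor $D$ gives the subsheaves with subscript $D$.

Let $X'$ be the blow-up of the singular point, and $g:M\to X'$ the induced map, so that $g^*\mathcal O(1)=\mathcal O(-Z)$. Define $\mathcal N_!,\mathcal N_*$ on $X'$ as in (c). They are single modules, because $X^*$ is the complement of a Cartier divisor in $X'$. Consider the following complexes in degrees $-1,0$:
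$$K=[\mathcal M_!\to W_{n+2}\mathcal M_*]\subset K^+=[\mathcal M_!\to\mathcal M_*],$$
$$L=[\mathcal N_!\to W_{n+2}\mathcal N_*]\subset L^+=[\mathcal N_!\to\mathcal N_*].$$
Their cohomology is supported on the projective exceptional fibres, and $g_*K^+\cong L^+$. So
$$V^{p,q}(a)=\mathbb H^{k-n}\big(\operatorname{gr}^F_{-p}\mathrm{DR}\,L^+\otimes\mathcal O(-a)\big).$$
By (a), this vanishes for $k>n$ and $a<0$. With the pairing $B$, this proves (1).

Both $g_*K$ and $L$ have weights $\le n+2$. The cones of their maps to $L^+$ are $g_*(\mathcal M_*/W_{n+2})$ and $\mathcal N_*/W_{n+2}$, which have weights $\ge n+3$. By (b), each of the two maps to $L^+$ factors through the other.

Write $h(\cdot)=\mathbb H^0(\operatorname{gr}^F_{-p}\mathrm{DR}(\cdot)\otimes\mathcal O(1))$. Let $\iota$ be the inclusion of the general member of $|\mathcal O(2)|$ defined by $f$. On complexes, let the subscript $D$ denote extension by zero from its complement. Since this member is general, $\iota^*L$ has cohomology only in degrees $-2,-1$. So $h(\iota_*\iota^*L)=0$ by (a), and $h(L_D)\to h(L)$ is onto. Taking images in $h(L^+)=V^{p,q}(-1)$, we get
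$$\operatorname{Im}h(g_*K)\subset\operatorname{Im}h(L)=\operatorname{Im}h(L_D)\subset\operatorname{Im}h((g_*K)_D).$$
By proper base change and (c), this proves (3). ∎

## 6. Proof of Theorem A

By Lemmas 4.1 and 5.1(1), it remains to prove $A^{p,q}=T^{p,q}$ when $p+q$ is $n-1$ or $n$.

### 6.1 A one-sided comparison

**Proposition 6.1.** *Let $p+q=n-1$ and $a\in\{0,1\}$. Suppose a class in $V^{p,q}(a)$ has a representative $u$ with $t^au\in L^2(\omega_P,e^{-at})$. Then it has a representative $u'$ with $t^{a-1}u'\in L^2(\hat c,e^{-at})$.*

*Proof.* Set
$$\psi=a(t-2\log t),\qquad\beta=-i\partial\bar\partial\log t=\frac\nu t+\frac\tau{t^2},\qquad\omega_s=\beta+S_9+\omega_\infty+s\omega_P.$$
These are complete Kähler metrics on $U$, with $\omega_s\gtrsim t^{-10}\omega_1$ and $|d\log t|_s\lesssim1$. Define $\mathcal E$ using $\|b\|_*=\|t^{-5n-1}b\|_1\lesssim\|b/t\|_s$. Since $\bar\partial u\in C_-(a)$, the norms $\|t\bar\partial u\|_s$ are uniformly bounded. With (2) we get, for functions $h$,
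$$Q(hu_s)\lesssim(\mathcal E+1)\sup\big(h^2/t^2+|dh|_s^2\big).\tag{5}$$

Let $s$ be small. Choose functions $\zeta,\eta$ of $\log t/|\log s|$ with $\zeta^2+\eta^2=1$, such that $\zeta=0$ for $t\le s^{-1/8}$ and $\eta=0$ for $t\ge s^{-1/4}$. Their gradients are $O(1/|\log s|)$. With $v=\zeta u_s$, Lemma 3.1 gives
$$s\mathcal E'=-\Theta(s\omega_P;\eta u_s)-\Theta(s\omega_P;v).$$

*The first term.* On the support of $\eta$ we have $|dF|_s^2\lesssim s^{-3/2}$ and $|\partial\bar\partial\psi|_s\lesssim s^{-1/4}$. So (1) with $\phi=\pm s^{5/8}F$ shows that this term is $O(s^{1/8})(\mathcal E+1)$.

*The second term.* On the support of $\zeta$ we have $S_9+\omega_\infty\lesssim t^{-9}\omega_P\le s^{1/8}\omega_s$. Since $\Theta(\omega_s;v)=-\|v\|_s^2$,
$$-\Theta(s\omega_P;v)=\|v\|_s^2+\Theta(\beta;v)+O(s^{1/8})\mathcal E.$$

If $a=0$, apply (1) with $\phi=\kappa\log t$ for a small fixed $\kappa>0$. This gives $\|v\|_s^2+\Theta(\beta;v)\ge-CQ(v)$.

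If $a=1$, then $i\partial\bar\partial\psi=-(t-2)\nu/t+2\tau/t^2$. Apply (1) to $y=(t-2)^{-1/2}v$ with $\phi=0$. This gives
$$\Theta(\nu/t;v)\ge-CQ(y)-2\|y\|_s^2.$$
Also $\|v\|_s^2+\Theta(\tau/t^2;v)\ge0$, since $\tau$ has rank at most one.

In both cases (5) yields, for small $s$,
$$\mathcal E'\ge-\frac{C(\mathcal E+1)}{s\log^2s}.$$
Since $1/(s\log^2s)$ is integrable at $0$, the function $\mathcal E$ is bounded. Lemma 3.1 gives $u'=u+\bar\partial b$ with $\|u'\|_0+\|b\|_*<\infty$. Then $b\in C_+(a)$, so $u'$ represents the same class.

Finally, near $0$ we have $\hat c\asymp t\omega_0+\tau$ and $\tau\le t\cdot t\omega_0$. So in degree $n-1$, the $\hat c$-density is $O(t^2)$ times the $\omega_0$-density. ∎

### 6.2 Degree $n$

Let $v\in L^2(\hat c)$ represent a class in $A^{p,q}$ with $p+q=n$. Forms smooth on $M$ lie in $L^2(\omega_P)$. By Lemma 5.1(2) and Proposition 6.1, every class in the dual space has a representative $u$ with $u/t\in L^2(\hat c)$.

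Fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. By Stokes and Cauchy–Schwarz,
$$B(u,v)=-\lim_{R\to\infty}\int\bar\partial\chi(t/R)\wedge u\wedge v=0.$$
Hence $A^{p,q}=0=T^{p,q}$.

### 6.3 Degree $n-1$: the inclusion $T\subset A$

Use the Dolbeault resolutions on $M$, $E_i$ and $E_i\cap E_j$. A class in $T^{p,q}$ is represented by a smooth $\mathcal O(Z)$-valued form $u_0$ for which there are smooth $u_i$ and $u_{ij}=-u_{ji}$ with
$$u_0=\bar\partial u_i\ \text{ on }E_i,\qquad u_i-u_j=\bar\partial u_{ij}\ \text{ on }E_i\cap E_j.$$
Extend $u_i$ and $u_{ij}$ smoothly to $M$.

Choose a partition of unity $\rho_i$ on $U$ by smooth functions of the ratios $t_j/\sum t_l$, with $t_i\gtrsim t$ on the support of $\rho_i$. Then $|d\rho_i|_{\omega_P}\lesssim1$. The form
$$u=u_0-\bar\partial\Big(\sum\rho_iu_i+\sum\rho_j\bar\partial\rho_i\wedge u_{ij}\Big)$$
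represents the same class, and expanding gives
$$u=\sum\rho_i(u_0-\bar\partial u_i)-\sum\rho_j\bar\partial\rho_i\wedge(u_i-u_j-\bar\partial u_{ij})+\sum\bar\partial\rho_i\wedge\bar\partial\rho_j\wedge u_{ij}.$$

Measure these terms by $e^{-t/2}|\cdot|_{\omega_P}$. The first two sums decay exponentially in $t$, because a local equation of $E_i$ and its differential are $O(t_ie^{-t_i/2})$.

The last sum is bounded, and it vanishes where at most two of the $\rho_i$ are nonzero. So on its support $t^2\lesssim(t_it_jt_l)^{2/3}$ for some three distinct indices. This function is integrable for $\omega_P$, since $\int^\infty x^{2/3-2}dx<\infty$.

Thus $tu\in L^2(\omega_P,e^{-t})$, and Proposition 6.1 puts the class in $A^{p,q}$.

### 6.4 Degree $n-1$: the inclusion $A\subset T$

Let $u\in L^2(\hat c,e^{-t})$ with $\bar\partial u\in C_-(1)$. We show that $B(u,v)=0$ for all $v\in(T^{p,q})^\perp$.

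**Step 1: a flat weight.** Let $f$ range over a small unitarily invariant ball of quadratic forms. Put $\lambda=-\log|f|^2$ and $\ell=\lambda-2t\ge1$. The average over $f$ of $e^{3\ell/4}=(|w|^2/|f(w)|)^{3/2}$ is finite and independent of $w$. By Fubini, we can fix $f$ satisfying Lemma 5.1(3) with
$$\int_U\big(|u|_{\hat c}^2+e^{\epsilon t/2}|\bar\partial u|_{\hat c}^2\big)e^{3\ell/4-t}\,dV_{\hat c}<\infty.\tag{6}$$

On $Y=U\setminus\{f=0\}$, take the pluriharmonic weight $\psi=\lambda/2=t+\ell/2$ and the complete Kähler metric
$$\omega_0=S_8+\omega_\infty+i\partial\bar\partial(\ell^2+\lambda^2)=S_8+\omega_\infty+4\ell\nu+2\{\ell\}+2\{\lambda\}.$$
Away from the outer boundary,
$$\hat c+\{\lambda\}\lesssim\omega_0\lesssim\ell(\hat c+\{\lambda\}),\qquad|d\lambda|^2_{\hat c}\lesssim e^\ell.$$
So the $\omega_0$-density is $O(\ell^ne^\ell)$ times the $\hat c$-density. By (6), $\|u\|_0+\|\lambda^r\bar\partial u\|_0<\infty$ for every $r$.

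**Step 2: an explicit metric.** Put $\Phi_0=G+C_0\lambda$ and $\Phi_j=\Phi_0+\varepsilon_0t_j$. For $C_0$ large and $\varepsilon_0$ small, $\Phi_j\asymp\lambda$ and $i\partial\bar\partial\Phi_j\asymp\sigma$. Let $\phi=\sum_{j\ge0}\Phi_j^2$ and $\omega_1=\omega_0+i\partial\bar\partial\phi$. Then $|d\phi|_1\lesssim\lambda$ and
$$\omega_1\asymp\lambda\sigma+\sum\{t_j\}+\{\ell\}+\omega_\infty.$$
Proposition 3.2 applies with $\Gamma$ a power of $\lambda$. It gives $u'=u+\bar\partial b$ with $\|u'\|_1+\|\lambda^{-r}b\|_1<\infty$ for some $r$.

In a chart on $M$ adapted to $E+D$,
$$\omega_1\asymp\lambda\sum_jx_j\,i\,dz_j\wedge d\bar z_j.$$
Here $x_j=1+(\lambda|z_j|^2)^{-1}$ if $\{z_j=0\}\subset E+D$, and $x_j=1$ otherwise.

**Step 3: growth of the dual form.** By (4) and Lemma 5.1(3), we may take $v$ to be a combination of sections of $\mathcal W^{n-p}(-1)_D$ with smooth antiholomorphic forms as coefficients. We may also assume that $\bar\partial v$ is such a combination of sections of $\mathcal L^{n-p}_-(-1)_D$, and that $v$ is supported near $E$.

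The form $v$ has degree $n$. Locally it is a sum of terms
$$O(e^{-t/2})\,z_{I_0}^{-1}\,dz_I\wedge d\bar z_J,$$
where $I_0\subset I$ contains at most two indices, all belonging to $E$. If $D=\{z_D=0\}$ meets the chart and its index is not in $I$, the term has an extra factor $z_D$.

The dual weight is $e^\psi\asymp e^t/|z_D|$, and $|z_D|^2x_D$ is bounded. So the weighted density of such a term is at most a constant times
$$|z_D|^{-1}\prod_{j\in I_0}|z_j|^{-2}\prod_{j\notin I,\ j\ne D}x_j\ dV_{\rm Eucl}.$$
(Omit $z_D$ if $D$ misses the chart.) On $\{R\le\lambda\le2R\}$, each equation $z_j$ of $E$ satisfies $|z_j|\ge e^{-CR}$. There each $x_j$ integrates to $O(1)$, and each $|z_j|^{-2}$ to $O(R)$. Hence
$$\int_{R\le\lambda\le2R}|v|_1^2e^\psi\,dV_1\lesssim R^2.\tag{7}$$
In a logarithmic frame, the coefficients of $e^{t/2}\bar\partial v$ vanish to first order along $E+D$. So $\lambda^r\bar\partial v\in L^2(\omega_1,e^\psi)$ for every $r$.

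**Step 4: Stokes.** Put $\chi_R=\chi(\log\lambda/\log R)$. Then $\chi_Rv$ has compact support in $Y$, and $|d\chi_R|_1\lesssim(\lambda\log R)^{-1}$. Using these cutoffs and the decay of $\bar\partial v$, we get $\int_Y\bar\partial b\wedge\bar\partial v=0$. So we may replace $u$ by $u'$ in the integral defining $B$:
$$B(u,v)=-\lim_{R\to\infty}\int_Y\bar\partial\chi_R\wedge u'\wedge v.$$
Summing (7) over dyadic ranges gives $\int|d\chi_R|_1^2|v|_1^2e^\psi dV_1\lesssim1/\log R$. By Cauchy–Schwarz, $B(u,v)=0$. This completes the proof of Theorem A. ∎

## 7. The Dirichlet canonical sheaf

**Proof of Theorem B.** *Sufficiency.* Let $\alpha$ be a section of $\pi_*\mathcal W^n(-1)$. Since its terms have at most two logarithmic factors,
$$\int_{R\le t\le2R}e^t|\alpha|^2dV\lesssim R^2.$$
As $|dt|^2_\gamma\lesssim e^t$, the forms $\chi(\log t/\log R)\,\alpha$ converge to $\alpha$ in graph norm. So $\alpha\in\mathcal K^s_X$.

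*Necessity.* Let $\alpha_k\to\alpha$ and $\bar\partial\alpha_k\to0$ in $L^2$, where each $\alpha_k$ vanishes near $\Sigma$. In a chart with $E=\{z_1\cdots z_r=0\}$ and $Z=\operatorname{div}z^m$, write
$$\alpha_k=g_k\,z^m\frac{dz_1\wedge\dots\wedge dz_n}{z_1\cdots z_r},$$
and define $g$ from $\alpha$ in the same way. The density of an $(n,1)$-form decreases when the metric increases, and $\gamma\lesssim e^{-t}\omega_{\log}$. Hence $\bar\partial g_k\to0$ in $L^2(\omega_{\log})$.

Put $y_i=-\log|z_i|^2$ for $i\le r$, and let $z'$ denote the remaining coordinates. For $l\in\mathbb Z^r$, let $G_k(y,z')$ be the average of $z^{-l}g_k$ over the arguments of $z_1,\dots,z_r$. Then $G_k$ vanishes for large $|y|$, and tends in $L^2_{\rm loc}$ to the Laurent coefficient $c_l(z')$ of $g$. Moreover
$$\int|\nabla_yG_k|^2e^{-l\cdot y}\,dy\,dV(z')\to0.$$

Suppose some $l_i<0$. Integrate along the $y_i$-direction to infinity and use Cauchy–Schwarz with $\int^\infty e^{l_iy_i}dy_i<\infty$. This gives $c_l=0$.

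Suppose three of the $l_i$ vanish. Integrate along rays in those three variables and use $\int^\infty\varrho^{-2}d\varrho<\infty$. Again $c_l=0$.

So every exponent of $g$ is nonnegative and has at most two zero entries. This says that $\alpha$ is a section of $\mathcal W^n(-1)$.

*The example.* At a singular point of the hypersurface, $w_0=0$ and $w_1\cdots w_n=(n+1)w_i^{n+1}$ for $i\ge1$. The equation then forces $w=0$, so the singularity is isolated.

Let $\alpha$ be the Poincaré residue and $X'$ the blow-up of $0$. The multiplicity is $n$, so by adjunction $\alpha$ generates $K_{X'}$. The exceptional Cartier divisor is the reduced normal crossing variety
$$X'_0=\{w_1\cdots w_n=0\}\subset\mathbb P^n.$$
Thus $X'$ is normal, and $(X',X'_0)$ is log canonical by inversion of adjunction [K]. Every resolution dominates $X'$, so $\alpha\in\pi_*K_M(E-Z)$ for every resolution.

In the chart $w_0=z_0$, $w_i=z_0z_i$, the equation of $X'$ is
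$$z_1\cdots z_n=z_0\Big(1+\sum_{i\ge1}z_i^{n+1}\Big).$$
Near the origin, $z_1,\dots,z_n$ are coordinates, the maximal ideal pulls back to $(z_1\cdots z_n)$, and $\alpha$ is a unit times $dz_1\wedge\dots\wedge dz_n$. The necessity argument applies in this chart, and the exponent $l=0$ occurs with $n\ge3$ zero entries. Hence $\alpha\notin\mathcal K^s_X$. ∎

**Proof of Corollary C.** The divisor $-Z$ is $\pi$-nef and $\pi$-big. For small rational $\epsilon>0$ we have $E-Z=\lceil-(1-\epsilon)Z\rceil$. So relative Kawamata–Viehweg vanishing [L, §9.1] gives $R^q\pi_*K_M(E-Z)=0$ for $q>0$. In particular, the correction terms in [R2] always vanish. Now apply the Leray spectral sequence and take the cohomology of
$$0\to\mathcal K_X^s\to\pi_*K_M(E-Z)\to\mathcal Q\to0,$$
noting that $\mathcal Q$ has discrete support. ∎
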